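\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\prim}{\Z^2_{\rm prim}}
\newcommand{\slr}{{\rm SL}_2(\R)}
\newcommand{\slz}{{\rm SL}_2(\Z)}
\newcommand{\Lcg}{\Lambda_{\rm cg}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Universality of Slope Gap Distributions of Closed Geodesics on Square-Tiled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limits of the slope gap distributions of closed geodesics on Veech surfaces. Among distributions of mean one, they are exactly the gap distributions of $\slr$-invariant point processes in the plane. More precisely, every symmetric invariant process with finite intensity and at most one point on each ray is a limit of holonomy sets of closed geodesics on square-tiled surfaces. The same holds for saddle connections joining a given cone point to itself. We also classify, up to scale, the holonomy sets of closed geodesics on regular origamis.
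\end{abstract}

\maketitle

\section{Introduction}

Take a finite non-abelian group with generators $x,y$, and one unit square for each of its elements. Glue the right side of the square $g$ to the left side of $gx$, and the top of $g$ to the bottom of $gy$. The resulting translation surface, or any rescaling of it, is called a \emph{regular origami}. Let $\prim$ be the set of primitive integer vectors. Each direction $v\in\prim$ is periodic, and all closed geodesics in that direction have the same holonomy vector $\ell(v)v$. For instance, two transpositions in $S_3$ give a surface of genus $3$ on which $\ell(v)=3$ when both entries of $v$ are odd, and $\ell(v)=2$ otherwise. Throughout, closed geodesics avoid the cone points and are traversed once.

For any translation surface $X$, let $\Lcg(X)$ be the set of holonomy vectors of the closed geodesics that are shortest in their direction. List the slopes in $[0,1]$ of the vectors $(x,y)\in\Lcg(X)$ with $0<x\le k$ as $s_0<s_1<\dots<s_{N(k)}$. If $X$ is a Veech surface, there is a probability density $f_X$ with
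\[
\lim_{k\to\infty}\frac{\#\{1\le i\le N(k) \mid k^2(s_i-s_{i-1})\in J\}}{N(k)}=\int_J f_X(t)\,dt
\]
for every interval $J$. We call $f_X$ the \emph{slope gap density} of the closed geodesics on $X$. It is \emph{normalized} if $X$ is scaled so that its mean is $1$. Densities for families of saddle connections are defined in the same way. They measure how far the directions are from being independent, in which case the density would be $e^{-t}$.

Slope gap densities have been computed for a number of surfaces, and the examples show varied behavior. Berman, McAdam, Miller-Murthy, Uyanik and Wan \cite{BMMUW} found from the regular $2n$-gons that the density can have more than one local maximum. In this paper we study the inverse problem: which densities can occur?

There is one evident constraint. Call a locally finite set $\Lambda\subset\R^2$ \emph{reduced} if $0\notin\Lambda$, $\Lambda=-\Lambda$, and each ray from the origin contains at most one point of $\Lambda$. A \emph{Siegel process} is a random non-empty reduced set whose law is $\slr$-invariant and which has a finite expected number of points in each bounded set. The name refers to the Siegel measures of Veech \cite{V98}. The slopes of the points of a Siegel process in the strip $0<x\le1$ form a stationary process on the line, and its gaps have a continuous density (Section \ref{sec:process}). Each $f_X$ is the gap density of a Siegel process, namely $\Lcg(Y)$ for a random surface $Y$ in the $\slr$-orbit of $X$. Most Siegel processes have no apparent relation to flat geometry. Our first theorem says that, up to an arbitrarily small error, flat geometry imposes no further constraint.

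\begin{thm}\label{thm:gaps}
Let $f$ be a probability density on $(0,\infty)$ with mean $1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is the gap density of a Siegel process.
\item $f$ is an $L^1$ limit of normalized slope gap densities of closed geodesics on regular origamis.
\item $f$ is an $L^1$ limit of normalized slope gap densities of closed geodesics on Veech surfaces.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:examples}
The densities in Theorem \ref{thm:gaps} form a convex set. This set contains every completely monotone density of mean $1$, and the normalized gap density of every symmetric discrete orbit of a lattice of $\slr$ in $\R^2\setminus\{0\}$. For every $m$ there is a regular origami $X$ such that $f_X$ has at least $m$ local maxima.
\end{cor}

Theorem \ref{thm:gaps} comes from a statement about the whole holonomy set. Call a reduced set $\Lambda$ \emph{periodic} if it is a non-empty finite union of orbits of a lattice $\Gamma<\slr$. It defines a Siegel process $\widetilde\Lambda=g\Lambda$, where $g$ is Haar distributed in $\slr/\Gamma$.

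\begin{thm}\label{thm:process}
Let $\Lambda$ be a Siegel process. There are regular origamis $X_n$ such that, for $\Lambda_n=\Lcg(X_n)$, the processes $\widetilde\Lambda_n$ converge in distribution to $\Lambda$ and their intensities converge to that of $\Lambda$.

The same conclusion holds for a sequence of square-tiled surfaces with a unique cone point of angle $4\pi$, where $\Lambda_n$ is the set of holonomy vectors of the saddle connections from that point to itself.
\end{thm}

The proof has two independent parts. One approximates a Siegel process by subsets of $\Q^2$ that are invariant under finite index subgroups of $\slz$. The other realizes these subsets on surfaces, by means of the following exact classification.

\begin{thm}\label{thm:lengths}
Let $\ell:\prim\to\Q_{>0}$ satisfy $\ell(-v)=\ell(v)$. The set $\{\ell(v)v\mid v\in\prim\}$ is the set of holonomy vectors of the closed geodesics on a (rescaled) regular origami if and only if $\ell$ is invariant under a finite index subgroup of $\slz$.
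\end{thm}

In algebraic terms, one can prescribe the orders of all primitive elements of the free group of rank two in a finite quotient, up to one common factor.

Our results concern closed geodesics, and saddle connections with prescribed endpoints. We do not prove the analogous statements for the set of \emph{all} saddle connections. On a regular origami that set is always a multiple of $\prim$, and we do not know which Siegel processes are limits of such sets on general surfaces. We also give no bound on the genus of $X_n$.

\subsection{Earlier Work on Slope Gap Distributions}

Marklof--Str\"ombergsson \cite{MS} and Athreya--Chaika \cite{AC12} expressed gap statistics through invariant measures on spaces of lattices and of translation surfaces, and Athreya \cite{Ath} gave a general framework. Explicit densities are known for the torus \cite{AC14}, the golden L \cite{ACL}, the octagon \cite{UW} and the regular $2n$-gons \cite{BMMUW}, among others. Kumanduri--Sanchez--Wang \cite{KSW} proved that the saddle connection density of a Veech surface has finitely many analytic pieces. McAdam--Yu \cite{MY} found an origami whose density is not a sum of rescaled copies of the density of the torus. Fu--Sanchez \cite{FS} developed the point process viewpoint for strata. They proved local Lipschitz bounds for the distribution functions, and an exponential limit for principal strata of large genus. We know of no earlier description of the set of possible limits.

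Several ideas in our proofs come from elsewhere. The use of the pillowcase to detect arbitrary finite index subgroups of $\slz$ goes back to Diaz--Donagi--Harbater \cite{DDH} and Asada \cite{Asada}, and was applied to Veech groups by Ellenberg--McReynolds \cite{EMcR}. Boggi--Zalesskii \cite{BZ} distinguish curves by the homology classes of their lifts. Lemma \ref{lem:prime} adapts the $p$-groups of Malestein--Putman \cite{MP}, in which a power map is a chosen polynomial in the homology class. Wise \cite{Wise} showed that the orders of \emph{finitely many} independent elements of a free group can be prescribed up to a common factor. Quotients in which all primitive elements have order dividing a given integer were studied by Bou-Rabee--Hooper \cite{BH}.

The closest predecessor of the approximation step is Bowen's theorem \cite{Bowen} that periodic circle packings of the hyperbolic plane are dense among invariant random ones. We follow his plan of restricting to a free lattice, passing to a finite model and averaging. Our points correspond to horoballs rather than circles. Each must be fixed exactly by a parabolic element in the finite model, and arranging this is the main work of Section \ref{sec:approx}.

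\section{Preliminaries}

\subsection{Lattice Orbits}

Write $G=\slr$ and
\[
g_k=\begin{pmatrix}1/k&0\\0&k\end{pmatrix},\qquad h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix},
\]
and let $r_\theta$ be the rotation by $\theta$. Let $e_1,e_2$ be the standard basis, $v\wedge w$ the determinant of two vectors, and $B_R$ the open disc of radius $R$ about $0$. We use $|\cdot|$ for both Euclidean length and area. We need the following standard facts.

\begin{enumerate}[(F1)]
\item If $X$ is a Veech surface, that is, if its stabilizer in $G$ is a lattice, then $\Lcg(X)$ is periodic \cite{V89}.
\item If $\Lambda$ is periodic, there is $c(\Lambda)\in(0,\infty)$ with $\EE\,\#(\widetilde\Lambda\cap B)=c(\Lambda)|B|$ for all Borel sets $B$. If $B$ is a disc centered at $0$ or a triangle with a vertex at $0$, then $\#(\Lambda\cap kB)\sim c(\Lambda)|B|k^2$ as $k\to\infty$ \cite{V89,V98}.
\item If $\Gamma<G$ is a lattice, the group $\{g_k\}$ acts ergodically on $G/\Gamma$. The curves $\{g_kh_s\Gamma\}_{0\le s\le1}$ and $\{g_kr_\theta\Gamma\}_{0\le\theta\le2\pi}$ equidistribute as $k\to\infty$ \cite{EMc,KM}.
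\end{enumerate}

\subsection{Regular Origamis}\label{sec:origami}

Let $T=\R^2/\Z^2$ and $F=\pi_1(T\setminus\{0\})$. For $v\in\prim$, the closed geodesics of $T\setminus\{0\}$ with holonomy $v$ are freely homotopic. Let $w_v\in F$ represent them.

A finite index normal subgroup $H\lhd F$ defines a regular cover $X_H\to T$ branched only over $0$. Let $\Sigma\subset X_H$ be the preimage of $0$, and let $\ell_H(v)$ be the order of $w_v$ in $F/H$. The closed geodesics of $X_H\setminus\Sigma$ in direction $v$ have holonomy $\ell_H(v)v$, and they represent the $F$-conjugates of
\[
\tilde w_v=w_v^{\ell_H(v)}\in H .
\]
They sweep out finitely many cylinders, which $F/H$ permutes transitively. The angle at each point of $\Sigma$ is $2\pi$ times the order in $F/H$ of the commutator of a basis of $F$. So if $F/H$ is non-abelian, then $X_H$ is a regular origami with set of cone points $\Sigma$, and
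\[
\Lcg(X_H)=\{\ell_H(v)v\mid v\in\prim\}.
\]

A closed geodesic is simple and has non-zero holonomy, so it does not separate $X_H$. Some closed curve in $X_H\setminus\Sigma$ therefore crosses it exactly once. It follows that
\begin{equation}\label{eq:primitive}
\text{the class of $\tilde w_v$ in $H_1(H;\Z)=H_1(X_H\setminus\Sigma;\Z)$ is primitive.}
\end{equation}

\section{From Slope Gaps to Point Processes}\label{sec:process}

We regard random sets as random counting measures on $\R^2$ with the vague topology, and write $\Rightarrow$ for convergence in distribution. We use three basic facts from \cite{Kal}. First, $\Lambda_n\Rightarrow\Lambda$ if $\sum_{v\in\Lambda_n}\psi(v)$ converges in distribution to $\sum_{v\in\Lambda}\psi(v)$ for all non-negative $\psi\in C_c(\R^2)$. Second, the counts in a bounded set then converge in distribution, provided that $\Lambda$ almost surely misses its boundary. Third, a sequence with bounded expected counts in each bounded set has a convergent subsequence.

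\subsection{The Gap Distribution of a Siegel Process}

Let $\Lambda$ be a Siegel process. Since $G$ is transitive on $\R^2\setminus\{0\}$, we have $\EE\,\#(\Lambda\cap B)=c|B|$ for a constant $c>0$, the \emph{intensity}. Set
\[
\xi=\{y/x\mid (x,y)\in\Lambda,\ 0<x\le1\},\qquad \Delta_t=\{(x,y)\mid 0<x\le 1,\ 0<y\le tx\}.
\]
Invariance under $h_s$ shows that $\xi$ is stationary, and its intensity is $c/2$. By invariance under $g_k$, the probability that $\Lambda$ meets the strip $0<x\le k$ does not depend on $k$. Letting $k\to\infty$ shows that it equals $1$. So $\xi$ is almost surely non-empty, hence unbounded in both directions, and each $s\in\xi$ has a successor $s^+$. The \emph{gap distribution} of $\Lambda$ is the probability measure
\[
\nu(J)=\frac2c\,\EE\,\#\{s\in\xi\cap[0,1)\mid s^+-s\in J\}.
\]
A gap of length $u$ contains a set of length $\min(u,t)$ of points $s$ for which $(s,s+t]$ meets $\xi$. By stationarity,
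\begin{equation}\label{eq:palm}
\PP(\Lambda\cap\Delta_t\neq\emptyset)=\frac c2\,\Phi_\nu(t),\qquad\text{where }\ \Phi_\nu(t)=\int\min(u,t)\,d\nu(u).
\end{equation}
Letting $t\to\infty$, we see that $\nu$ has mean $2/c$. The function $\Phi_\nu$ is concave, with right derivative $\nu((t,\infty))$. Hence it determines $\nu$, and pointwise convergence $\Phi_{\nu_n}\to\Phi_\nu$ implies weak convergence $\nu_n\to\nu$.

For a periodic set $\Lambda$, the gap distribution $\nu$ of $\widetilde\Lambda$ is the limit described in the introduction. We recall the argument \cite{MS,AC12}. The set $g_kh_s\Lambda$ meets $\Delta_t$ exactly when a vector of $\Lambda$ with $0<x\le k$ has slope in $(s,s+t/k^2]$. Integrating over $s\in[0,1]$ and using (F3) gives
\[
\frac1{k^2}\sum_{i=1}^{N(k)}\min\big(k^2(s_i-s_{i-1}),t\big)\longrightarrow\frac{c(\Lambda)}2\,\Phi_\nu(t).
\]
Since $N(k)\sim c(\Lambda)k^2/2$ by (F2), the renormalized gaps converge in distribution to $\nu$.

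\subsection{Convergence of Densities}

The following uniform bound lets us pass from weak convergence to convergence in $L^1$.

\begin{prop}\label{prop:bv}
The gap distribution of a Siegel process has a continuous density $f$ on $(0,\infty)$. The function $tf(t)$ is bounded by $2$ and has total variation at most $4$.
\end{prop}

\begin{proof}
Let $\mathsf M$ be the expected counting measure of the triples $(v,w,\Lambda)$ with $v,w\in\Lambda$ and $\delta=v\wedge w>0$. Each triple has a unique expression $(ge_1,\delta ge_2,g\Lambda')$ with $g\in G$. In the coordinates $(g,\delta,\Lambda')$, the $\sigma$-finite measure $\mathsf M$ is invariant under left translation of $g$. So it is the product of Haar measure and a measure $\kappa$ on the pairs $(\delta,\Lambda')$.

Write $v=(x_1,sx_1)$ and let $x_2$ be the first coordinate of $w$. For fixed $\delta$, Haar measure is a multiple of $ds\,dx_1\,dx_2$, and we absorb the multiple into $\kappa$. Suppose that $x_1,x_2\in(0,1]$. The slope of $w$ is $s+\delta/(x_1x_2)$. It is the successor of $s$ exactly when no $(y,z)\in\Lambda'$ with $y,z>0$ satisfies
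\[
x_1y+x_2z/\delta\le1 .
\]
This condition reads $x_1>\alpha$ for some $\alpha=\alpha(x_2,\delta,\Lambda')\ge0$. If $\alpha>0$, then by local finiteness $\alpha y+x_2z/\delta=1$ for some $(y,z)\in\Lambda'$.

Let $d\kappa'=dx_2\,d\kappa$, with $x_2\in(0,1]$. Each slope has exactly one successor, and area measure is $x_1\,dx_1\,ds$. Comparing the two resulting formulas for the expected number of vectors $v$ gives $\kappa'(\alpha<x_1)=cx_1$ for almost every $x_1\in(0,1]$. In particular $\kappa'(\alpha<1)=c$. The substitution $t=\delta/(x_1x_2)$ now shows that $\nu$ has the density $f$ given by
\[
tf(t)=\frac2c\int_{\{\alpha<1\}}\frac{\delta}{tx_2}\;\mathbf 1\Big[\alpha<\frac{\delta}{tx_2}\le1\Big]\,d\kappa'.
\]
As a function of $t$, the integrand is bounded by $1$ and has total variation $2$. This gives the two bounds. For fixed $t_0,\delta,\Lambda'$, the integrand is continuous at $t_0$ for all but countably many $x_2$, because a line meets a hyperbola in at most two points. So $f$ is continuous by dominated convergence.
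\end{proof}

\begin{cor}\label{cor:L1}
Let $\Lambda_n\Rightarrow\Lambda$ be Siegel processes whose intensities satisfy $c_n\to c$. Then their gap densities satisfy $f_n\to f$ in $L^1$.
\end{cor}

\begin{proof}
By \eqref{eq:palm}, the gap distributions converge weakly. By Proposition \ref{prop:bv} and Helly's theorem, every subsequence of $(f_n)$ has a further subsequence that converges pointwise, and boundedly on compact subsets of $(0,\infty)$. Its limit must equal $f$ almost everywhere. Scheff\'e's lemma finishes the proof.
\end{proof}

\section{Prescribing the Closed Geodesics}\label{sec:lengths}

In this section we prove Theorem \ref{thm:lengths}. Let $\Gamma(2)$ be the kernel of $\slz\to{\rm SL}_2(\Z/2\Z)$, and fix a finite index subgroup $\Gamma\le\Gamma(2)$ containing $-I$.

\subsection{Separating the Cusps}

Given a finite index subgroup $H\lhd F$, a prime $p$ and $v\in\prim$, let
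\[
W_v\subset H_1(X_H\setminus\Sigma;\Fp)
\]
be the span of the closed geodesics in direction $v$.

\begin{prop}\label{prop:separate}
There is a finite index subgroup $H_\Gamma\le F$ with the following property. For every finite index subgroup $H\lhd F$ contained in $H_\Gamma$ and every prime $p$, the equality $W_v=W_{v'}$ implies $v'\in\Gamma v$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We construct a surface on which the endpoint of a segment records the $\Gamma$-orbit of its direction.

Let $P$ be the quotient of $\R^2/2\Z^2$ by $z\mapsto-z$. It is a sphere with four \emph{corners}, the images of $\Z^2$. Let $o$ be the image of $0$, and let $P'$ be the complement of the other three corners. For $v\in\prim$, the segment $[0,v]$ projects to a simple arc $\sigma_v$ from $o$ to the corner $v\bmod 2$.

The linear action identifies $\Gamma(2)/\{\pm I\}$ with the pure mapping class group of $P$ with its four corners marked \cite[\S2.2]{FM}. The pure mapping class group of $P'$ is trivial. By the Birman exact sequence \cite[\S4.2]{FM}, every element of $\Gamma(2)/\{\pm I\}$ is therefore obtained by pushing $o$ along a unique homotopy class of loops in $P'$. Reversing these loops gives an isomorphism
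\[
\theta:\Gamma(2)/\{\pm I\}\to\pi_1(P',o)
\]
such that $\sigma_{\gamma v}=\gamma(\sigma_v)$ is homotopic to the concatenation $\theta(\gamma)\cdot\sigma_v$. The homotopy is through paths from $o$ that stay in $P'$ until their endpoint.

Let $c_v\in\pi_1(P',o)$ be the loop that follows $\sigma_v$, circles its endpoint and returns. Pushing $o$ along $c_v$ is a Dehn twist about the boundary of a neighborhood of $\sigma_v$. This curve is isotopic to a closed geodesic of direction $v$. So $\theta^{-1}(c_v)$ fixes $\pm v$.

Let $(Z,z_0)\to(P,o)$ be the finite cover, branched over the other three corners, that corresponds to the subgroup $\theta(\Gamma)$. Let $z(v)\in Z$ be the endpoint of the lift of $\sigma_v$ that starts at $z_0$. We claim that
\begin{equation}\label{eq:endpoint}
z(v)=z(v')\quad\Longrightarrow\quad v'\in\Gamma v .
\end{equation}
Indeed, the hypothesis gives $v'\equiv v\bmod2$, so $v'=\gamma v$ with $\gamma\in\Gamma(2)$. The lifts of $\theta(\gamma)\cdot\sigma_v$ and $\sigma_v$ end at the same point, which means that $\theta(\gamma)\in\theta(\Gamma)\langle c_v\rangle$. Hence $\gamma v\in\Gamma v$.

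Pull $Z\to P$ back to $(\R^2\setminus\Z^2)/2\Z^2$ and take a connected component. This is a finite cover of $T\setminus\{0\}$, and we let $H_\Gamma$ be its fundamental group. If $H\lhd F$ has finite index and lies in $H_\Gamma$, we obtain a branched cover $\pi:X_H\to Z$. The set $\Sigma$ is the preimage of the four corners. Fix $s_0\in\Sigma$ with $\pi(s_0)=z_0$.

\medskip
\textbf{Step 2.} Let $\mathcal G_v\subset X_H$ be the graph with vertex set $\Sigma$ whose edges are the segments parallel to $v$ between points of $\Sigma$. Its components define a partition $\Pi_v$ of $\Sigma$. We show that $\Pi_v$ determines $z(v)$.

The image of $\mathcal G_v$ in $P$ consists of $\sigma_v$ and one other arc, disjoint from it. So $\pi$ maps the component of $s_0$ in $\mathcal G_v$ into the component of $z_0$ in the preimage of $\sigma_v$. Since $Z\to P$ is unbranched over $o$, the latter component is a star with center $z(v)$, and its other vertices lie over $o$. Following an edge from $s_0$ leads to a point over $z(v)$. Thus $z(v)$ is the only point in the image of the block of $s_0$ that does not lie over $o$.

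\medskip
\textbf{Step 3.} We show that $W_v$ determines $\Pi_v$. For $s\in\Sigma$, let $[s]$ be the homology class of a small positive loop around $s$. It suffices to prove that, for $m:\Sigma\to\Fp$,
\[
\sum_{s\in\Sigma}m(s)[s]\in W_v\quad\Longleftrightarrow\quad m\text{ is constant on each block of }\Pi_v .
\]
Cut $X_H$ along one closed geodesic in each cylinder of direction $v$. Each piece retracts onto one component of $\mathcal G_v$. The sum of the $[s]$ over a block is homologous to the boundary of the corresponding piece, so it lies in $W_v$. Conversely, an edge of $\mathcal G_v$ from $s$ to $s'$ misses all closed geodesics of direction $v$. So intersection with this edge vanishes on $W_v$. On the sum above it takes the value $\pm(m(s)-m(s'))$.

Steps 2 and 3, together with \eqref{eq:endpoint}, prove the proposition.
\end{proof}

\subsection{Changing the Lengths}

If $H'\le H$ are finite index normal subgroups of $F$, then $\ell_{H'}(v)/\ell_H(v)$ is the order of $\tilde w_v$ in $H/H'$. The next lemma changes this ratio on a chosen set of directions.

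\begin{lem}\label{lem:prime}
Let $H\lhd F$ have finite index and lie in $H_\Gamma$. Let $p$ be a prime and let $A\subset\prim$ be $\Gamma$-invariant. There are an integer $q$ and a finite index subgroup $H'\lhd F$ contained in $H$ such that
\[
\ell_{H'}(v)=\begin{cases}pq\,\ell_H(v)&\text{if } v\in A,\\ q\,\ell_H(v)&\text{if } v\notin A.\end{cases}
\]
\end{lem}

\begin{proof}
Let $V=H_1(H;\Fp)$ and $d=\dim V$, and choose a power $q>(d-1)(p-1)$ of $p$. By \eqref{eq:primitive}, each closed geodesic spans a line in $V$. Let $\mathcal L$ be the set of lines spanned by closed geodesics with direction in $A$. If closed geodesics of directions $v$ and $v'$ span the same line, then applying the deck group gives $W_v=W_{v'}$. By Proposition \ref{prop:separate}, a closed geodesic therefore spans a line of $\mathcal L$ if and only if its direction lies in $A$.

Fix a line $\mathsf l\in\mathcal L$, and choose coordinates $x_1,\dots,x_d$ on $V$ in which $\mathsf l$ is the first axis. Let $\lambda_1,\dots,\lambda_q$ be the list of the linear forms $x_1-ux_i$, for $2\le i\le d$ and $u\in\Fp^\times$, completed by copies of $x_1$. At least one copy of $x_1$ occurs. The product $\lambda_1\cdots\lambda_q$ is non-zero exactly on $\mathsf l\setminus\{0\}$.

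The group $H$ is free. Define a homomorphism $\phi_{\mathsf l}$ from $H$ to the unipotent upper triangular matrices of size $q+1$ over $\Fp$ by sending each element $h$ of a basis to $I+\sum_i\lambda_i(h)E_{i,i+1}$. Here $E_{i,j}$ are the matrix units. Entries just above the diagonal are additive, so they equal $\lambda_i(h)$ for every $h\in H$. Since $(I+N)^q=I+N^q$ in characteristic $p$,
\[
\phi_{\mathsf l}(h)^{qj}=I+j\,\lambda_1(h)\cdots\lambda_q(h)\,E_{1,q+1}\qquad(h\in H,\ j\in\Z).
\]

Let $H'$ be the intersection of all $F$-conjugates of $[H,H]H^q\cap\bigcap_{\mathsf l\in\mathcal L}\ker\phi_{\mathsf l}$. By \eqref{eq:primitive}, the order of $\tilde w_v$ in $H/H'$ is a multiple of $q$. By the last display, it equals $pq$ if some $F$-conjugate of $\tilde w_v$ spans a line of $\mathcal L$, and it equals $q$ otherwise. The first case occurs exactly when $v\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
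The stabilizer of a finite index subgroup $H\lhd F$ has finite index in ${\rm Aut}(F)$. Its image in ${\rm GL}_2(\Z)$ preserves $\ell_H$. So the condition is necessary.

Conversely, suppose that $\ell$ is invariant under a finite index subgroup $\Gamma$. Since $\ell$ is even, we may assume that $-I\in\Gamma\le\Gamma(2)$. There are finitely many $\Gamma$-orbits in $\prim$, so after scaling we may assume that $\ell$ takes integer values.

Choose a finite index subgroup $N\lhd F$ that lies in $H_\Gamma$ and in the kernel of a surjection $F\to S_3$. Put $m=[F:N]$ and $H_0=N\cap[F,F]F^m$. Then $\ell_{H_0}$ is the constant $m$. The function $\ell$ is a finite product of functions that equal a prime on one $\Gamma$-orbit and equal $1$ elsewhere. Starting from $H_0$, apply Lemma \ref{lem:prime} once for each factor. We obtain $H\le H_0$ with $\ell_H=K\ell$ for a constant $K$. The surface $K^{-1}X_H$ is the required one.
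\end{proof}

The construction also gives saddle connections.

\begin{cor}\label{cor:loops}
Let $\ell$ satisfy the conditions of Theorem \ref{thm:lengths}. There is a square-tiled surface with a unique cone point of angle $4\pi$, such that the saddle connections from that point to itself have holonomy set
\[
\{\ell(v)v\mid v\in\prim,\ v\not\equiv(1,1)\bmod 2\}.
\]
\end{cor}

\begin{proof}
Take $H$ as above. Since $F/H$ surjects onto $S_3$, each point of $\Sigma$ has angle at least $6\pi$. Let $z$ be the center of a square of $X_H$. The geodesic from $z$ in direction $v\in\prim$ runs into $\Sigma$, before returning to $z$, if $v\equiv(1,1)\bmod 2$. Otherwise it misses $\Sigma$ and first returns to $z$ with holonomy $\ell_H(v)v$. In an irrational direction it never returns. Take a double cover of $X_H$ branched over $z$ and over one point of $\Sigma$, and scale it by $K^{-1}$. The preimage of $z$ is the required cone point.
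\end{proof}

\section{Rational Approximation of Siegel Processes}\label{sec:approx}

Let $\Gamma_0$ be the free group generated by
\[
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix},
\]
so that $\Gamma(2)=\Gamma_0\times\{\pm I\}$. Let $\cW$ be the set of reduced words that do not end in $a^{\pm1}$, including the empty word. These represent the cosets $\Gamma_0/\langle a\rangle$. The vectors $\pm\gamma e_1$ with $\gamma\in\cW$ run exactly once through the primitive vectors congruent to $(1,0)$ modulo $2$, a set of density $2/\pi^2$.

A \emph{labeled action} is a measure preserving action $\rho$ of $\Gamma_0$ on a probability space $(\Omega,\mu)$, together with a measurable function $L:\Omega\to\Q_{\ge0}$ that takes finitely many values and is invariant under $\rho(a)$. It defines the random reduced set
\[
S(\omega)=\{\pm L(\rho(\gamma)^{-1}\omega)\,\gamma e_1\mid\gamma\in\Gamma_0/\langle a\rangle\}\setminus\{0\}\subset\Q^2,
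\]
which satisfies $S(\rho(\gamma)\omega)=\gamma S(\omega)$. Since $\rho$ preserves $\mu$, for Borel functions $\psi\ge0$ we have
\begin{equation}\label{eq:mean}
\EE\sum_{v\in S}\psi(v)=\int_{\{L>0\}}\sum_{\gamma\in\cW}\big(\psi(L\gamma e_1)+\psi(-L\gamma e_1)\big)\,d\mu .
\end{equation}
In particular,
\begin{equation}\label{eq:density}
c(S):=\lim_{R\to\infty}\frac{\EE\,\#(S\cap B_R)}{|B_R|}=\frac2{\pi^2}\int_{\{L>0\}}L^{-2}\,d\mu .
\end{equation}

We will approximate a Siegel process by such sets. We first use a Euclidean algorithm to round most vectors to rational ones. We then alter the action of the generator $a$ so that the rounded set becomes equivariant.

\subsection{Rounding Vectors}

\begin{lem}\label{lem:columns}
The lengths of both columns are non-decreasing along the prefixes of a reduced word. If $\gamma\in\cW$, then $|\gamma e_2|\le|\gamma e_1|$.
\end{lem}

\begin{proof}
Right multiplication by $b^{\pm j}$ changes the columns $(v,w)$ into $(v\pm2jw,w)$. Suppose that $|v|\le|w|$. The convex function $j\mapsto|v\pm2jw|$ is at most $|w|$ at $j=0$ and at least $|w|$ at $j=1$. So it is non-decreasing on the non-negative integers, and at least $|w|$ for $j\ge1$. The same holds for $a^{\pm j}$ with the columns exchanged. The lemma follows by induction on the number of maximal powers of $a$ and $b$ in the word.
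\end{proof}

For $z=(x,y)$ of irrational slope, define
\[
t(z)=\begin{cases}a^{\sgn(xy)}&\text{if }|x|>|y|,\\ b^{\sgn(xy)}&\text{if }|y|>|x|,\end{cases}\qquad Ez=t(z)^{-1}z .
\]
The map $E$ fixes one coordinate and strictly decreases the absolute value of the other. Hence the word $\gamma_j(v)=t(v)\,t(Ev)\cdots t(E^{j-1}v)$ is reduced, and $E^jv=\gamma_j(v)^{-1}v$. One checks directly that $t(uz)=u$ for each letter $u\ne t(z)^{-1}$. By induction:
\begin{equation}\label{eq:pingpong}
\text{if $\gamma$ is reduced of length $j$ and does not end in $t(z)^{-1}$, then $\gamma_j(\gamma z)=\gamma$.}
\end{equation}

Fix $0<\eta<1/6$, $M>9$ and $\epsilon>0$, and set
\[
D=\{(x,y)\mid |x|\ge\epsilon,\ |y|\le\eta|x|\}.
\]
If $v=\gamma z$ with $\gamma\in\cW$ and $z=(x,y)\in D$, then Lemma \ref{lem:columns} gives
\begin{equation}\label{eq:size}
|v-x\gamma e_1|\le\eta|x||\gamma e_1|,\qquad |x||\gamma e_1|\le\frac{|v|}{1-\eta},\qquad|\gamma e_1|\le\frac{2|v|}\epsilon .
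\end{equation}
Call $j\ge1$ an \emph{entrance} of $v$ if $E^jv\in D$ and $E^{j-1}v\notin D$. Let $C$ be the set of $(x,y)\in D$ of irrational slope that have no entrance and satisfy $|x|\le M\epsilon$. Note that $C=-C$. Put $U=\bigcup_{\gamma\in\cW}\gamma C$.

\begin{lem}\label{lem:tiling}
\begin{enumerate}[(i)]
\item The sets $\gamma C$, $\gamma\in\cW$, are pairwise disjoint. If $v\in\gamma C$ and $\gamma\in\cW$ has length $j$, then $\gamma=\gamma_j(v)$, and $E^iv\notin C$ for $0\le i<j$.
\item For fixed $\eta$ and $R$, we have $\lim_{M\to\infty}\limsup_{\epsilon\to0}|B_R\setminus U|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that the non-empty words $\gamma\in\cW$ with $\gamma^{-1}v\in D$ are exactly the words $\gamma_j(v)$ with $j$ an entrance of $v$. Let $\gamma$ be such a word, of length $j$. It ends in $b^{\pm1}$, while $t=a^{\pm1}$ on $D$. So $\gamma=\gamma_j(v)$ by \eqref{eq:pingpong}, and $E^{j-1}v\notin D$ because $t(E^{j-1}v)=b^{\pm1}$. Conversely, let $j$ be an entrance. If $\gamma_j(v)$ ended in $a^{\pm1}$, then $E^{j-1}v$ would have the same $y$ as $E^jv$ and a larger $|x|$, so it would lie in $D$. This proves the claim.

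By the claim, if $v\in\gamma C$ with $\gamma$ non-empty, then $\gamma=\gamma_j(v)$ for the \emph{last} entrance $j$ of $v$. For $i<j$, the vector $E^iv$ has an entrance and so is not in $C$. This proves (i).

By the claim and \eqref{eq:size}, each $v$ has finitely many entrances. Also, $|x|$ does not increase under $E$. So a vector $v$ of irrational slope lies in $U$ as soon as there is a non-empty $\gamma\in\cW$ with
\begin{equation}\label{eq:witness}
(x,y)=\gamma^{-1}v\in D\quad\text{and}\quad|x|\le M\epsilon .
\end{equation}
Write $v=r\,r_\theta e_1$ with $r>0$, and put $k=r/\epsilon$. Define the open sets
\[
O_M=\{(u_1,u_2)\mid 3/M<u_1<1/3,\ |u_1u_2|<\eta/3\},\qquad
\mathcal O_M=\{g\Gamma_0\mid g\Gamma_0e_1\cap O_M\ne\emptyset\}.
\]
Suppose that $g_kr_{-\theta}\Gamma_0\in\mathcal O_M$. Then for some $\gamma\in\cW$ the vector $(u_1,u_2)=r_{-\theta}\gamma e_1$ satisfies $3k/M<u_1<k/3$ and $|u_1u_2|<\eta/3$. If $k$ is large in terms of $M$, then $\gamma$ is non-empty and $u_1\le|\gamma e_1|\le\frac32u_1$. Let $(x,y)=\gamma^{-1}v$. Then $|y|=|\gamma e_1\wedge v|=r|u_2|$, so
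\[
|y||\gamma e_2|\le|y||\gamma e_1|<\eta r/2,\qquad\text{and hence}\qquad r/2\le|x||\gamma e_1|\le2r .
\]
It follows that $|y|\le\eta|x|$ and $\epsilon<r/(3u_1)\le|x|\le2r/u_1<M\epsilon$. This is \eqref{eq:witness}.

Let $m$ be the Haar probability measure on $G/\Gamma_0$. By (F3) and Fatou's lemma in the variable $r$,
\[
\liminf_{\epsilon\to0}|U\cap B_R|\ge m(\mathcal O_M)\,|B_R| .
\]
The increasing union $\bigcup_M\mathcal O_M$ is open and non-empty, and $g_k$ maps it into itself for $k\ge1$. By ergodicity it has measure $1$. This proves (ii).
\end{proof}

Choose a Borel function $\lambda:C\to\Q_{>0}$ that depends only on $|x|$, takes finitely many values and satisfies $|\lambda(x,y)-|x||\le\eta|x|$. For $v=\gamma z\in U$, with $\gamma\in\cW$ and $z=(x,y)\in C$, define the rounded vector
\[
\hat v=\sgn(x)\,\lambda(z)\,\gamma e_1 .
\]
It is well defined by Lemma \ref{lem:tiling}(i), and \eqref{eq:size} gives
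\begin{equation}\label{eq:round}
|\hat v-v|\le3\eta|v| .
\end{equation}

\subsection{Altering One Generator}

\begin{prop}\label{prop:surgery}
Let $\Lambda$ be a Siegel process of intensity $c$. There are labeled actions whose random sets satisfy $S_n\Rightarrow\Lambda$ and $\limsup c(S_n)\le c$.
\end{prop}

\begin{proof}
Let $\Omega$ be the space of reduced sets and let $\mu$ be the law of $\Lambda$. Fix $\eta,M,\epsilon$ and a radius $R$. Define
\[
L(\Lambda)=\begin{cases}\lambda(z)&\text{if }\Lambda\cap C=\{z,-z\}\text{ for some }z,\\0&\text{otherwise.}\end{cases}
\]
Let $\rho(b)$ be the linear action of $b$ on $\Omega$. On each level set of $L$, let $\rho(a)$ be the first return map of the linear action of $a$ to that level set. After discarding a null set, $\rho(a)$ is a measure preserving bijection that preserves $L$. Since $\Gamma_0$ is free, we obtain a labeled action. By construction,
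\begin{equation}\label{eq:agree}
\rho(a)^{\pm1}\Lambda=a^{\pm1}\Lambda\qquad\text{whenever}\quad L(a^{\pm1}\Lambda)=L(\Lambda).
\end{equation}

\medskip
\textbf{Step 1.} We bound the expected number of points of $S$. If $\Lambda\cap C=\{z,-z\}$, then $\pm L(\Lambda)\gamma e_1$ are the roundings of $\pm\gamma z$. By \eqref{eq:mean} and the disjointness of the sets $\gamma C$,
\begin{equation}\label{eq:upper}
\EE\sum_{v\in S}\psi(v)\le\sum_{\gamma\in\cW}\EE\sum_{z\in\Lambda\cap C}\psi(\widehat{\gamma z})=c\int_U\psi(\hat v)\,dv
\end{equation}
for all Borel $\psi\ge0$. With \eqref{eq:round}, this gives $c(S)\le c/(1-3\eta)^2$.

\medskip
\textbf{Step 2.} We show that $S$ usually contains the rounded points of $\Lambda\cap B_R$. Call $\Lambda$ \emph{good} if $\Lambda\cap B_R\subset U$ and any two non-parallel vectors $v,w\in\Lambda\cap B_{4MR}$ satisfy $|v\wedge w|>2MR\epsilon$. We claim that
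\begin{equation}\label{eq:contains}
\text{if $\Lambda$ is good, then $v\mapsto\hat v$ maps $\Lambda\cap B_R$ injectively into $S(\Lambda)$.}
\end{equation}

Let $v\in\Lambda\cap B_R$, say $v\in\gamma C$ with $\gamma\in\cW$ of length $j$. Write $\gamma_i=\gamma_i(v)$, so that $\gamma=\gamma_j$. Suppose that $w\in\Lambda$ satisfies $\gamma_i^{-1}w\in C$ for some $0\le i\le j$. By Lemma \ref{lem:columns} and \eqref{eq:size}, both columns of $\gamma_i$ are shorter than $2R/\epsilon$. Points of $C$ satisfy $|x|+|y|\le2M\epsilon$. Therefore
\[
|w|<4MR,\qquad|v\wedge w|=|E^iv\wedge\gamma_i^{-1}w|\le2MR\epsilon .
\]
Since $\Lambda$ is good and reduced, $w=\pm v$. Lemma \ref{lem:tiling}(i) now gives
\[
\gamma_i^{-1}\Lambda\cap C=\emptyset\quad(0\le i<j),\qquad\gamma^{-1}\Lambda\cap C=\{\pm\gamma^{-1}v\}.
\]

Consider the steps from $\gamma_{i-1}^{-1}\Lambda$ to $\gamma_i^{-1}\Lambda$. On a step that uses $b^{\pm1}$, the action $\rho$ agrees with the linear action by definition. A step that uses $a^{\pm1}$ is not the last one, because $\gamma\in\cW$. So both of its ends have label $0$, and the two actions agree by \eqref{eq:agree}. Hence $\rho(\gamma)^{-1}\Lambda=\gamma^{-1}\Lambda$. This set has label $\lambda(\gamma^{-1}v)$, so $\hat v\in S(\Lambda)$. Finally, $\hat v$ determines $\gamma$, and $\Lambda\cap\gamma C=\{\pm v\}$. Since rounding is an odd map, this proves \eqref{eq:contains}.

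\medskip
\textbf{Step 3.} We choose the parameters. For $n>6$, take $\eta=1/n$ and $R=n$. The probability that $\Lambda\cap B_R\not\subset U$ is at most $c|B_R\setminus U|$. By Lemma \ref{lem:tiling}(ii), we can fix $M$ so that this is less than $1/n$ for all small $\epsilon$. The set $\Lambda\cap B_{4MR}$ is finite, so the second condition for being good also fails with probability less than $1/n$ when $\epsilon$ is small. Fix such an $\epsilon$, and let $S_n$ be the resulting random set. Step 1 gives $\limsup c(S_n)\le c$.

Let $\psi\in C_c(\R^2)$ be non-negative. Put $Y=\sum_{v\in\Lambda}\psi(v)$ and $Y_n=\sum_{v\in S_n(\Lambda)}\psi(v)$. By \eqref{eq:contains} and \eqref{eq:round}, the positive part $(Y-Y_n)_+$ tends to $0$ in probability. It is dominated by $Y$, so it tends to $0$ in $L^1$. By \eqref{eq:upper} and \eqref{eq:round}, $\limsup\EE Y_n\le c\int\psi=\EE Y$. Thus
\[
\EE|Y_n-Y|=\EE Y_n-\EE Y+2\,\EE(Y-Y_n)_+\longrightarrow0,
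\]
and $S_n\Rightarrow\Lambda$.
\end{proof}

\subsection{Passing to a Finite Action}

The first half of the next proof is the argument of Bowen \cite{Bowen}.

\begin{lem}\label{lem:finite}
Let $S$ be the random set of a labeled action, and let $R,\delta>0$. There is a transitive labeled action on a finite set whose random set $S'$ satisfies $|c(S')-c(S)|<\delta$, and such that the laws of $S\cap B_R$ and $S'\cap B_R$ are within $\delta$ in total variation.
\end{lem}

\begin{proof}
Fix $r\ge1$. Define the \emph{type} of $\omega$ to be the function $\gamma\mapsto L(\rho(\gamma)\omega)$ on words of length at most $r$. There are finitely many types. If $r$ is large in terms of $R$ and the values of $L$, then the type determines $S(\omega)\cap B_R$. By \eqref{eq:density}, the law of the type also determines $c(S)$. So it suffices to approximate this law, using the same set of labels.

Let $m(\tau)$ be the probability of the type $\tau$. For $u\in\{a,b\}$, let $m_u(\tau,\tau')$ be the probability that $\omega$ has type $\tau$ and $\rho(u)\omega$ has type $\tau'$. Then
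\[
\sum_\tau m(\tau)=1,\qquad\sum_{\tau'}m_u(\tau,\tau')=m(\tau)=\sum_{\tau'}m_u(\tau',\tau).
\]
This linear system has rational coefficients. So it has arbitrarily close non-negative rational solutions $m',m'_u$ with the same zero entries. Let $N$ be a common denominator. Take a set $\Omega'$ of $N$ points, and assign the type $\tau$ to $Nm'(\tau)$ of them. Choose permutations $\rho'(u)$ that send exactly $Nm_u'(\tau,\tau')$ points with assigned type $\tau$ to points with assigned type $\tau'$. Give a point with assigned type $\tau$ the label $\tau(1)$.

Every pair of types adjacent in $\Omega'$ occurs with positive probability in $\Omega$. Hence the label is $\rho'(a)$-invariant. For the same reason, induction on the word length shows that the actual type of each point is the assigned one.

It remains to make the action transitive. Replace $\Omega'$ by $\Omega'\times\Z/k\Z$, where $b$ adds $1$ to the second coordinate and $a$ fixes it. This keeps the law of the type, and each cycle of $b$ now has length at least $k$. Choose one point in each of these cycles, and compose $\rho'(b)$ with a cyclic permutation of the chosen points. Then $b$ acts as a single cycle. The labels and the action of $a$ are unchanged. The type changes on a proportion $O_r(1/k)$ of the points, which is small for large $k$.
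\end{proof}

\section{The Limiting Distributions}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Let $\Lambda$ have intensity $c$. By Proposition \ref{prop:surgery} and Lemma \ref{lem:finite}, there are transitive labeled actions $\rho_n$ on finite sets $\Omega_n$ with $S_n\Rightarrow\Lambda$ and $\limsup c(S_n)\le c$. Pick $\omega_n\in\Omega_n$, and let $\Gamma_n\le\Gamma_0$ be its stabilizer. For $v\in\prim$, define
\[
\ell_n(v)=\begin{cases}t&\text{if $t>0$ and }tv\in S_n(\omega_n),\\ n&\text{if there is no such }t.\end{cases}
\]
This function is even, rational and $\Gamma_n$-invariant. By Theorem \ref{thm:lengths}, the set $\Lambda_n=\{\ell_n(v)v\mid v\in\prim\}$ equals $\Lcg(X_n)$ for a regular origami $X_n$. For every $\gamma\in\Gamma_0$,
\begin{equation}\label{eq:sandwich}
S_n(\rho_n(\gamma)\omega_n)\ \subset\ \gamma\Lambda_n\ \subset\ S_n(\rho_n(\gamma)\omega_n)\cup n\,\prim .
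\end{equation}

Let $\gamma$ be uniformly distributed in $\Gamma_0/\Gamma_n$. Then $\rho_n(\gamma)\omega_n$ is uniform in $\Omega_n$, so \eqref{eq:sandwich} gives $\gamma\Lambda_n\Rightarrow\Lambda$. Let $g$ be independent of $\gamma$ and Haar distributed in a fixed fundamental domain for $G/\Gamma_0$. Then $g\gamma\Lambda_n$ has the law of $\widetilde\Lambda_n$. For each fixed $g$ we have $g\gamma\Lambda_n\Rightarrow g\Lambda$, and $g\Lambda$ has the law of $\Lambda$. Integrating over $g$ gives $\widetilde\Lambda_n\Rightarrow\Lambda$.

All the sets $\gamma\Lambda_n$ define the same Siegel process, so by (F2) they all have density $c(\Lambda_n)$. Averaging \eqref{eq:sandwich} over $\gamma$ gives $c(\Lambda_n)\le c(S_n)+n^{-2}$. Fatou's lemma gives $\liminf c(\Lambda_n)\ge c$. Hence $c(\Lambda_n)\to c$.

For the second statement, use the set given by Corollary \ref{cor:loops} in place of $\Lambda_n$. It is $\Gamma_n$-invariant. It still satisfies \eqref{eq:sandwich}, because $S_n$ only involves directions congruent to $(1,0)$ modulo $2$. So the same proof applies.
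\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Recall that a gap density has mean $1$ exactly when the process has intensity $2$. Assume (a), and apply Theorem \ref{thm:process}. After rescaling the surfaces by factors that tend to $1$, all intensities equal $2$. Corollary \ref{cor:L1} then gives (b). Regular origamis are Veech surfaces, so (b) implies (c).

Assume (c). By (F1) and Section \ref{sec:process}, $f$ is an $L^1$ limit of gap densities of Siegel processes of intensity $2$. Along a subsequence these processes converge to a random counting measure. It is symmetric and $G$-invariant, and its intensity measure is at most twice Lebesgue measure. Let $\Lambda$ consist of the points of its support that are closest to $0$ on their ray. The triangle $\Delta_t$ meets $\Lambda$ exactly when it meets the support. Passing to the limit in \eqref{eq:palm} gives
\[
\PP(\Lambda\cap\Delta_t\ne\emptyset)=\int_0^\infty\min(u,t)f(u)\,du .
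\]
The right side tends to $1$ as $t\to\infty$. So $\Lambda$ is almost surely non-empty, and it is a Siegel process. Let $c$ be its intensity and $\nu$ its gap distribution. By \eqref{eq:palm}, the left side equals $\frac c2\Phi_\nu(t)$. Dividing by $t$ and letting $t\to0$ gives $c=2$. Since $\Phi_\nu$ determines $\nu$, the density of $\nu$ is $f$. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Let $f_1,\dots,f_m$ be gap densities of Siegel processes with intensities $c_i$, and let $w_i\ge0$ have sum $1$. Choose the $i$th process with probability proportional to $w_i/c_i$. The result is a Siegel process with gap density $\sum w_if_i$. This proves convexity.

If $\Pi$ is a Poisson process in the plane of intensity $1/z$, then $\Pi\cup(-\Pi)$ is a Siegel process with gap density $z^{-1}e^{-t/z}$. By Bernstein's theorem, a completely monotone density of mean $1$ has the form $\int z^{-1}e^{-t/z}\,dw(z)$, where $w$ is a probability measure of mean $1$. Choosing $z$ with the law $z\,dw(z)$ gives a Siegel process of intensity $2$ with this gap density.

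A symmetric discrete orbit of a lattice is reduced. Otherwise an element of the lattice would contract one of its vectors, and the orbit would accumulate at $0$. So such an orbit is periodic, and it defines a Siegel process.

For the last statement, let $f_0$ be the gap density of $\prim$. It vanishes on $(0,1]$, is positive at $2$, and satisfies $tf_0(t)\to0$ as $t\to\infty$ \cite{AC14}. By the first paragraph,
\[
f(t)=\frac1m\sum_{i=1}^mN^{-i}f_0(t/N^i)
\]
is the gap density of a Siegel process. For $1\le i\le m$ we have $mN^if(2N^i)\ge f_0(2)$, while $N^if(N^i)$ and $N^if(N^{i+1})$ tend to $0$ as $N\to\infty$. So for large $N$,
\[
f(2N^i)>\max\big(f(N^i),f(N^{i+1})\big)\qquad(1\le i\le m).
\]
The same inequalities hold for the averages of $f$ over short intervals around these points, and they persist under small perturbations in $L^1$. Any continuous density close enough to $f$ thus has at least $m$ local maxima. By Theorem \ref{thm:process}, Corollary \ref{cor:L1} and Proposition \ref{prop:bv}, some $f_X$ is such a density.
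\end{proof}

\end{document}
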